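\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\B}{\mathbf B}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}

\title{Riemann--Hilbert problems with quasi-permutation monodromies\\
and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korotkin solved the matrix Riemann--Hilbert problems with quasi-permutation
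monodromies in terms of the Szeg\"o kernel of a branched covering. We give a
short proof of his theorem, for coverings with arbitrary ramification. The
local form of the solution is obtained by regrouping a Taylor series, and
non-degeneracy then follows from Liouville's theorem for one scalar function.
Neither Fay's identities nor a formula for the inverse matrix is needed. We
also recover the tau-function from the diagonal entries of the solution.
\end{abstract}

\section{Introduction}

Explicitly solvable Riemann--Hilbert (RH) problems supply exact solutions of
the Schlesinger system, and they serve as model problems in the asymptotic
analysis of random matrices \cite{Deift}. A large class of them has
quasi-permutation monodromies: every monodromy matrix has exactly one non-zero
entry in each row and each column. The $2\times2$ off-diagonal case was solved
by {\sc Kitaev} and {\sc Korotkin} \cite{KK} and by {\sc Deift}, {\sc Its},
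{\sc Kapaev} and {\sc Zhou} \cite{DIKZ}. The $N\times N$ case is the main
theorem of {\sc Korotkin}'s paper \cite[Section~4]{K1}, developed further in
\cite{K2}; some ingredients go back to {\sc Knizhnik} \cite{Kn}. The solution is
\[
\Psi_{lj}(\la)=\widehat S\bigl(\la^{(j)},\la_0^{(l)}\bigr)\,
\frac{\la-\la_0}{\sqrt{d\la}\sqrt{d\la_0}},
\]
where $\widehat S$ is a twisted Szeg\"o kernel on an $N$-sheeted covering of
$\CP$, and $\la^{(j)}$ is the point over $\la$ on the $j$th sheet.

The substantial point of the theorem is that $\Psi$ is invertible. In
\cite{K1} this is deduced from Fay's determinant identity, which expresses
$\det\Psi$ through a theta-function and a product of prime forms. For $N=2$,
the zeros of the determinant are counted in \cite{KK} by integrating around
the fundamental polygon. The shortest earlier argument known to us exhibits the
inverse matrix. It appears, for the Cauchy kernel, in {\sc Bertola}
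\cite[Lemma~2.1]{Ber}; see \cite{BV,BE} for related identities. That argument
requires a second kernel with the opposite multipliers, and an analysis of the
poles of the product of the two kernels summed over the sheets. After either
of the $N\times N$ arguments, one still has to derive the local form
\[
\Psi(\la)=G_m(\la)\,(\la-\la_m)^{T_m}\,C_m
\]
at each singular point $\la_m$, since it is part of the RH problem.

Our observation is that this last step makes the preceding one unnecessary.
The local form, with $G_m$ holomorphic but not yet known to be invertible,
follows by sorting the terms of a Taylor series modulo the ramification index.
The exponents found in this way have total sum zero. Hence
$\det\Psi\cdot\prod_m(\la-\la_m)^{-\tr T_m}$ is holomorphic on the sphere, and
so constant. This proves the invertibility of $\Psi$ and of all $G_m(\la_m)$
at once. From the theory of Riemann surfaces we use only the periodicity and
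the local behaviour of the functions that occur in the formula for $\Psi$.
Branch points of all orders are treated together, without a limiting procedure.

The theorem and the formula are Korotkin's, and the devices we use are
classical. Controlling a determinant by the sum of the exponents is the
argument behind the Fuchs relation \cite{AB}, and Liouville's theorem is
routinely applied to determinants in RH analysis \cite{Deift}. The exponents
themselves occur in \cite{EG} for cyclic coverings and in \cite{GM} in general.
Our contribution is to reduce the proof to these devices. We state the
monodromy matrices with some corrections of bookkeeping, listed in
Remark~\ref{rem:compare}.

Section 2 formulates the problem, and Section 3 fixes the notation on the
covering. Section 4 contains the theorem and its proof. In Section 5 we show
that Fay's identities can also be removed from the computation of the
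tau-function. There we expand the trace of the solution near the normalization
point, an idea borrowed from the free-fermion literature (see, for example,
\cite[Section~3.3]{BDGT}).

\section{The Riemann--Hilbert problem and the associated covering}

\subsection{The problem and its tau-function}

Let $\la_0,\la_1,\dots,\la_M\in\C$ be distinct. Let $\gamma_1,\dots,\gamma_M$
be standard generators of $\pi_1(\CP\setminus\{\la_1,\dots,\la_M\},\la_0)$,
and let $\cM_1,\dots,\cM_M$ be their images under a representation in
$GL(N,\C)$. The RH problem asks for a holomorphic $GL(N,\C)$-valued function
$\Psi$ on the universal cover of $\CP\setminus\{\la_1,\dots,\la_M\}$ such that:
\begin{enumerate}
\item $\Psi(\la_0)=I$ on the initial sheet;
\item continuation along $\gamma_m$ turns $\Psi$ into $\Psi\cM_m$;
\item near $\la_m$,
\begin{equation}\label{local}
\Psi(\la)=G_m(\la)\,(\la-\la_m)^{T_m}\,C_m ,
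\end{equation}
where $G_m$ is holomorphic at $\la_m$, the matrices $G_m(\la_m)$ and $C_m$ are
invertible, and $T_m$ is diagonal.
\end{enumerate}

The following facts \cite{JMU} are needed only in Section 5. Write
$\partial_m=\partial/\partial\la_m$. If a solution depends holomorphically on
$\la_1,\dots,\la_M$, with all $T_m$ and $C_m$ constant, then comparison of
poles gives
\[
A(\la):=\Psi_\la\Psi^{-1}=\sum_m\frac{A_m}{\la-\la_m},\qquad
\partial_m\Psi\,\Psi^{-1}=\frac{A_m}{\la_0-\la_m}-\frac{A_m}{\la-\la_m}.
\]
The compatibility condition of these equations is the Schlesinger system for
the $A_m$. It implies that the equations
\begin{equation}\label{taudef}
\partial_m\log\tau=\tfrac12\res_{\la=\la_m}\tr A(\la)^2\,d\la
\end{equation}
are compatible. They define the tau-function up to a constant factor, and its
zero set is called the Malgrange divisor.

\subsection{Quasi-permutation monodromies}

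Suppose that the $\cM_m$ are quasi-permutation matrices, with the non-zero
entry of column $j$ in row $\sigma_m(j)$. The problem splits into blocks along
the orbits of the permutations $\sigma_m$, so we assume that there is one
orbit. The $\sigma_m$ then define a connected $N$-sheeted covering
$\la:\cL\to\CP$, of some genus $g$, unramified outside $\la_1,\dots,\la_M$.
The points over $\la_0$ are $Q_j=\la_0^{(j)}$, and the lift $\gamma_m^{(j)}$
of $\gamma_m$ runs from $Q_j$ to $Q_{\sigma_m(j)}$.

Let $\cX_m$ be the set of points over $\la_m$. Put $\cX=\bigcup_{m=1}^M\cX_m$
and $\cL^\circ=\cL\setminus\cX$. A point $X\in\cX_m$ has a ramification index
$k_X\ge1$ and a local parameter $x$ with $x^{k_X}=\la-\la_m$. We place no
restriction on these indices.

\section{Objects on the covering}

\subsection{Cuts, theta-function and prime form}

Choose canonical cycles $a_\al,b_\al$, with
$a_\al\circ b_\beta=\delta_{\al\beta}$, that bound a fundamental polygon
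$\hat\cL$ containing $\cX$ and the $Q_j$ in its interior. Inside $\hat\cL$ draw
arcs $S_X$ from a point $P_0$ to the points $X\in\cX$, disjoint except at $P_0$
and avoiding the $Q_j$. Let $D$ be the connected domain left after removing
the cycles and the arcs from $\cL$. A contour $c\subset\cL^\circ$ in general
position, closed or with ends in $D$, has intersection indices
\[
I_\al(c)=a_\al\circ c,\qquad J_\al(c)=c\circ b_\al,\qquad K_X(c)=c\circ S_X .
\]
The group $H_1(\cL^\circ,\Z)$ is generated by $a_\al$, $b_\al$ and small
positive circles $c_X$ around the points $X$, with the single relation
$\sum c_X=0$. For closed $c$, as one checks on these generators,
\begin{equation}\label{homology}
c\sim\sum_\al\bigl(J_\al(c)\,a_\al+I_\al(c)\,b_\al\bigr)+\sum_XK_X(c)\,c_X .
\end{equation}

Let $w_\al$ be the normalized holomorphic differentials, $\B$ their matrix of
$b$-periods, and $U$ the Abel map. For $p,q\in\C^g$, the function
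\[
\Theta(z)=\Theta\!\left[{}^{p}_{q}\right]\!(z|\B)=\sum_{n\in\Z^g}
e^{\pi i\langle \B(n+p),\,n+p\rangle+2\pi i\langle z+q,\,n+p\rangle}
\]
satisfies, with $\mathbf e_\al$ the standard basis of $\C^g$,
\begin{equation}\label{theta}
\Theta(z+\mathbf e_\al)=e^{2\pi ip_\al}\Theta(z),\qquad
\Theta(z+\B\mathbf e_\al)=e^{-2\pi iq_\al}\,e^{-\pi i\B_{\al\al}-2\pi iz_\al}\Theta(z).
\end{equation}

The prime form is $E(P,Q)=\Theta_*(U(P)-U(Q))/(h(P)h(Q))$. Here $\Theta_*$ has
a non-singular odd half-integer characteristic $[p^*,q^*]$, and
$h^2=\sum_\al\partial_{z_\al}\Theta_*(0)\,w_\al$. In genus zero $\Theta=1$, and
$E=(z-z')/\sqrt{dz\,dz'}$ in a global coordinate. We use the following standard
properties \cite[Chapters I, II]{Fay}.

\smallskip
(a) In local parameters, every branch of $E$ is holomorphic and vanishes only
at $P=Q$, to first order. If $x,y$ are the values of one parameter at nearby
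points $P,Q$, then
\begin{equation}\label{diag}
E(P,Q)\sqrt{dx}\sqrt{dy}=(x-y)\Bigl(1-\tfrac1{12}R_x(Q)(x-y)^2+O((x-y)^3)\Bigr),
\end{equation}
where $R_x$ is the Bergman projective connection in that parameter.

\smallskip
(b) Let $r_X\in\C$, $X\in\cX$, satisfy
\begin{equation}\label{sumr}
\sum_{X\in\cX}k_Xr_X=0 ,
\end{equation}
and, taking the points $X$ in $\hat\cL$, put
\[
W=\sum_Xk_Xr_X\,d_P\log E(P,X),\qquad \Omega=\sum_Xk_Xr_X\,U(X).
\]
Then $W$ is a differential on $\cL$, holomorphic on $\cL^\circ$, with at most
a simple pole of residue $k_Xr_X$ at each $X$, and
\begin{equation}\label{Wper}
\oint_{a_\al}W=0,\qquad \oint_{b_\al}W=2\pi i\,\Omega_\al .
\end{equation}

To work with functions instead of spinors, set
\[
\cE(P,Q)=E(P,Q)\sqrt{d\la(P)}\sqrt{d\la(Q)}
=\frac{\Theta_*(U(P)-U(Q))}{\sqrt{\phi(P)}\sqrt{\phi(Q)}},\qquad
\phi=\frac{h^2}{d\la}.
\]
Since $\phi$ is a meromorphic function on $\cL$, its square root can only
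change sign along a cycle. So by \eqref{theta} there are
$p^0,q^0\in\{0,\frac12\}^g$, independent of $Q$, such that moving $P$ along
$a_\al$ and $b_\al$ multiplies $1/\cE(P,Q)$ by
\begin{equation}\label{Eper}
e^{2\pi ip^0_\al}\qquad\text{and}\qquad
e^{-2\pi iq^0_\al}\,e^{\pi i\B_{\al\al}+2\pi i(U_\al(P)-U_\al(Q))},
\end{equation}
respectively. If $\sqrt\phi$ keeps its sign along the basic cycles, then
$[p^0,q^0]\equiv[p^*,q^*]$ modulo integers.

\subsection{Variation of the periods}

This subsection is used only in Section 5. Let the $\la_m$ move, carrying the
covering and its cuts along, with the $r_X$ fixed. Write
$\Res_m=\sum_{X\in\cX_m}\res_X$. We include the usual proof of Rauch's
formulas.

\begin{lemma}\label{rauch}
$\displaystyle
\partial_m\B_{\al\beta}=2\pi i\,\Res_m\frac{w_\al w_\beta}{d\la}$ \ and \
$\displaystyle\partial_m\Omega_\al=\Res_m\frac{w_\al W}{d\la}$.
\end{lemma}

\begin{proof}
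Let $\eta$ be $w_\beta$ or $W$, and let $\dot\eta$ be its derivative in $\la_m$
at fixed $\la$. Near $X\in\cX$, a primitive of $\eta$ is a constant multiple of
$\log x$ plus a holomorphic function of $x,\la_1,\dots,\la_M$. If $X\in\cX_m$,
then $x$ depends only on $\la-\la_m$, so $\dot\eta$ has a local primitive
$-\eta/d\la+O(1)$. Everywhere else $\dot\eta$ is holomorphic. Thus $\dot\eta$
is of the second kind, and its $a$-periods vanish. Riemann's bilinear relation
gives
\[
\partial_m\oint_{b_\al}\eta=\oint_{b_\al}\dot\eta
=-2\pi i\,\Res_m\Bigl(w_\al\!\int\!\dot\eta\Bigr)
=2\pi i\,\Res_m\frac{w_\al\eta}{d\la}.\qedhere
\]
\end{proof}

\section{Solution of the problem by the Szeg\"o kernel}

Fix $p,q\in\C^g$ and constants $r_X$ satisfying \eqref{sumr}, and suppose that
$\Theta(\Omega)\ne0$. Define
\begin{equation}\label{psi}
\psi(P,Q)=\frac{\Theta(U(P)-U(Q)+\Omega)}{\Theta(\Omega)}\cdot
\frac{\la(P)-\la(Q)}{\cE(P,Q)}\cdot\exp\int_Q^PW .
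\end{equation}
We take the branch with $\psi(Q,Q)=1$ and continue it in $P$ within $D$; the
proof will show that the path in $D$ does not matter. The last factor equals
$\prod_X[E(P,X)/E(Q,X)]^{k_Xr_X}$, so $\psi$ is the kernel of \cite{K1}. For
$\la$ near $\la_0$, put
\begin{equation}\label{Psi}
\Psi_{lj}(\la)=\psi(\la^{(j)},Q_l).
\end{equation}
Finally, let $\nu_X=k_Xr_X-\frac12(k_X-1)$ and
\begin{equation}\label{chi}
\chi(c)=\exp2\pi i\Bigl\{\sum_\al\bigl[J_\al(c)(p_\al+p^0_\al)
-I_\al(c)(q_\al+q^0_\al)\bigr]+\sum_XK_X(c)\,\nu_X\Bigr\}.
\end{equation}

\begin{theorem}[Korotkin]\label{main}
If $\Theta(\Omega)\ne0$, the germ \eqref{Psi} extends to a holomorphic,
everywhere invertible function on the universal cover of
$\CP\setminus\{\la_1,\dots,\la_M\}$. It solves the RH problem with monodromies
\begin{equation}\label{mon}
(\cM_m)_{lj}=\chi(\gamma_m^{(j)})\,\delta_{l,\sigma_m(j)} .
\end{equation}
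The diagonal entries of $T_m$ are $(\nu_X+s)/k_X$, where $X\in\cX_m$ and
$0\le s<k_X$.
\end{theorem}

\begin{proof}
The columns of $\Psi(\la)$ are the values at $\la^{(1)},\dots,\la^{(N)}$ of one
vector function,
\[
f(P)=\bigl(\psi(P,Q_1),\dots,\psi(P,Q_N)\bigr)^{T}.
\]

\emph{Holomorphy and normalization.}
By (a), the simple pole of $1/\cE(P,Q_l)$ at $Q_l$ is cancelled by
$\la-\la_0$. Over $\infty$, the simple pole of $\la-\la_0$ is cancelled by that
of $\sqrt{d\la/dx}$, where $x=1/\la$. So every branch of $f$ is holomorphic on
$\cL^\circ$, and $\Psi$ extends to the universal cover. The factor $\la-\la_0$
also gives $\psi(Q_j,Q_l)=0$ for $j\ne l$, so $\Psi(\la_0)=I$.

At $X\in\cX$, the function $\sqrt{d\la/dx}$ is a constant times
$x^{(k_X-1)/2}$, and $\exp\int W$ is $x^{k_Xr_X}$ times a holomorphic function.
Hence
\begin{equation}\label{fX}
f=x^{\nu_X}v(x),\qquad v\ \text{holomorphic at }x=0 .
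\end{equation}

\emph{Monodromy.}
Multiply the factors \eqref{theta}, \eqref{Eper} and the exponentials of
\eqref{Wper}. The terms with $\B$, $U$ and $\Omega$ cancel. Together with
\eqref{fX}, this shows that $a_\al$, $b_\al$ and $c_X$ multiply every branch of
$f$ by the scalars
\[
e^{2\pi i(p_\al+p^0_\al)},\qquad e^{-2\pi i(q_\al+q^0_\al)},\qquad e^{2\pi i\nu_X}.
\]
These loops generate $\pi_1(\cL^\circ)$, so by \eqref{homology} any closed
contour $c$ multiplies $f$ by $\chi(c)$. In particular, $f$ is single-valued
in $D$. Closing $\gamma_m^{(j)}$ by a path in $D$ does not change its indices.
Therefore continuation along $\gamma_m$ turns the column $f(\la^{(j)})$ into
$\chi(\gamma_m^{(j)})f(\la^{(\sigma_m(j))})$, which is \eqref{mon}.

\emph{Local form.}
Fix $X\in\cX_m$, and write $k=k_X$, $\nu=\nu_X$, $t=\la-\la_m$ and
$\omega=e^{2\pi i/k}$. Sort the Taylor series in \eqref{fX} by the exponent
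modulo $k$:
\[
v(x)=\sum_{s=0}^{k-1}x^sv_s(t),\qquad v_s\ \text{holomorphic at }t=0 .
\]
The points over $\la$ near $X$ are $x=\omega^nt^{1/k}$, $0\le n<k$. Branches of
$f$ differ by constant scalars, so the corresponding columns of $\Psi$ are
\begin{equation}\label{columns}
\kappa_n\,t^{\nu/k}\,v(\omega^nt^{1/k})
=\sum_{s=0}^{k-1}v_s(t)\cdot t^{(\nu+s)/k}\cdot\omega^{sn}\kappa_n
\end{equation}
with constants $\kappa_n\ne0$. Taken over all $X\in\cX_m$, this says that
$\Psi=G_mt^{T_m}C_m$. The matrix $G_m$ has the holomorphic columns $v_s$, and
$T_m$ is as stated. Up to the order of its columns, $C_m$ is block diagonal
with blocks $(\omega^{sn}\kappa_n)$, which are invertible by Vandermonde's
formula. The block of $X$ contributes $\nu+\frac12(k-1)=kr_X$ to $\tr T_m$.
So \eqref{sumr} gives
\[
\sum_m\tr T_m=0 .
\]

\emph{Non-degeneracy.}
Consider
\[
\Delta(\la)=\det\Psi(\la)\,\prod_{m=1}^M
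\Bigl(\frac{\la-\la_m}{\la_0-\la_m}\Bigr)^{-\tr T_m}.
\]
Near $\la_m$, each branch of $\Delta$ is $\det G_m(\la)$ times a holomorphic
function. At $\infty$ it is holomorphic because $\sum\tr T_m=0$. Thus $\Delta$
continues holomorphically over the whole sphere. The sphere is simply
connected, so $\Delta$ is single-valued, and by Liouville's theorem
$\Delta\equiv\Delta(\la_0)=1$. Hence $\det\Psi$ vanishes nowhere, and
$\det G_m(\la_m)\ne0$ for every $m$.
\end{proof}

\begin{remark}\label{rem:compare}
In \cite{K1} the constants $r_X$ are indexed by sheets, so that each $X$ is
counted $k_X$ times. There $\sqrt\phi$ is taken to keep its sign along the
basic cycles, so $[p^*,q^*]$ stands in place of $[p^0,q^0]$. The weight
$k_X(r_X+\frac12)-\frac12$ used there equals $\nu_X$ modulo integers.

Beyond notation, \eqref{mon} differs from the printed formula in three ways.
The factor $2\pi i$ multiplies the whole exponent. The sign of $I_\al$ and the
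order of the matrix indices are those dictated by \eqref{theta} and right
holonomy. Finally, \eqref{chi} has a term for every arc $S_X$ that is crossed,
whereas the printed formula keeps only a point over $\la_m$.

The extra terms are necessary. Take $N=2$, with branch points $\la_1,\la_2$
and one further singular point $\la_3$. Let $r_X=\pm r$ at the two points over
$\la_3$, and $r_X=0$ otherwise. Then $\cM_3$ has eigenvalues $e^{\pm2\pi ir}$.
Since $\cM_3\cM_2\cM_1=I$, one of $\cM_1,\cM_2$ must depend on $r$.
\end{remark}

The construction reaches all quasi-permutation representations.

\begin{proposition}
Every quasi-permutation representation with covering $\cL$ is conjugate, by a
diagonal matrix, to \eqref{mon} for some $p,q$ and some $r_X$ satisfying
\eqref{sumr}.
\end{proposition}

\begin{proof}
Assign to the lift $\gamma^{(j)}$ of a loop $\gamma$ the non-zero entry
$\chi'(\gamma^{(j)})$ in column $j$ of its monodromy matrix. Then $\chi'$ is
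multiplicative on paths in $\cL^\circ$ between the points $Q_j$. After a
diagonal conjugation, $\chi'=1$ on chosen paths in $D$ from $Q_1$ to the other
$Q_j$. So $\chi'$ is determined by a character of $H_1(\cL^\circ,\Z)$. Taking
logarithms of its values on $a_\al,b_\al,c_X$, we write it as \eqref{chi}.
The relation $\sum c_X=0$ gives $\sum\nu_X\in\Z$, and $\sum(k_X-1)$ is even by
the Riemann--Hurwitz formula. Hence $\sum k_Xr_X\in\Z$, and an integer shift of
one $\nu_X$ gives \eqref{sumr}.
\end{proof}

\section{The tau-function and the Malgrange divisor}

Let the $\la_m$ vary with $p,q,r_X$ fixed, and assume that $\Theta(\Omega)$
does not vanish identically. Each $\kappa_n$ in \eqref{columns} is a value of
$\chi$ times $e^{2\pi in\nu/k}$, so $T_m$ and $C_m$ stay constant. By
Section~2.1, the residues $A_m$ solve the Schlesinger system wherever
$\Theta(\Omega)\ne0$.

\begin{theorem}
The tau-function of this solution is
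$\tau=F\cdot\Theta\!\left[{}^{p}_{q}\right]\!(\Omega|\B)$, where
\begin{equation}\label{F}
\partial_m\log F=\Res_m\Bigl(\frac{W^2}{2\,d\la}+\frac{R_\la\,d\la}{12}\Bigr).
\end{equation}
The function $F$ is independent of $p,q$. It is holomorphic and nowhere zero
on the universal cover of the space of distinct points $\la_1,\dots,\la_M$.
Consequently the Malgrange divisor is the set where $\B p+q+\Omega$ lies on
the theta-divisor.
\end{theorem}

\begin{proof}
For $\mu$ near $\la_0$, let $Y(\la)=\bigl(\psi(\la^{(j)},\mu^{(l)})\bigr)_{lj}$
be the solution normalized at $\mu$. It has the same $T_m$ and $C_m$ as $\Psi$.
So $Y\Psi^{-1}$ is holomorphic on the sphere, and $Y=\Psi(\mu)^{-1}\Psi(\la)$.
In particular, exchanging $\la$ and $\mu$ inverts $Y$. Put
$\varepsilon=\la-\mu$. From $Y+Y^{-1}-2I=(Y-I)^2Y^{-1}$ we get
\[
\tr(Y+Y^{-1})=2N+\varepsilon^2\tr A(\mu)^2+O(\varepsilon^3).
\]

Now let $P=\la^{(j)}$, $Q=\mu^{(j)}$, $z=U(P)-U(Q)$ and $\xi=\int_Q^PW$. By
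\eqref{psi} and \eqref{diag}, the $j$th diagonal entry of $Y+Y^{-1}$ is
\[
\psi(P,Q)+\psi(Q,P)=
\frac{e^{\xi}\,\Theta(\Omega+z)+e^{-\xi}\,\Theta(\Omega-z)}{\Theta(\Omega)}
\Bigl(1+\frac{R_\la(Q)}{12}\,\varepsilon^2+O(\varepsilon^3)\Bigr).
\]
Write $\Theta,\Theta_\al,\Theta_{\al\beta}$ for the theta-function and its
$z$-derivatives at $\Omega$. Comparing the coefficients of $\varepsilon^2$, we
find that $\frac12\tr A^2\,d\la$ is the sum over the sheets of the meromorphic
differential
\[
\frac{W^2}{2\,d\la}+\frac{R_\la\,d\la}{12}
+\sum_\al\frac{\Theta_\al}{\Theta}\,\frac{w_\al W}{d\la}
+\frac12\sum_{\al,\beta}\frac{\Theta_{\al\beta}}{\Theta}\,\frac{w_\al w_\beta}{d\la}.
\]
This holds near $\la_0$, and hence everywhere. So $\partial_m\log\tau$ is
$\Res_m$ of this differential. Termwise differentiation of the theta series
gives
\[
\partial_m\Theta=\sum_\al\Theta_\al\,\partial_m\Omega_\al
+\frac1{4\pi i}\sum_{\al,\beta}\Theta_{\al\beta}\,\partial_m\B_{\al\beta}.
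\]
By Lemma~\ref{rauch}, the last two terms of the differential therefore
contribute $\partial_m\log\Theta$. This proves \eqref{F}.

The right side of \eqref{F} is holomorphic in $\la_1,\dots,\la_M$ and does not
involve $p,q$. Near any given configuration we can choose $p,q$ with
$\Theta(\Omega)\neq0$. The compatibility of \eqref{taudef} then shows that
\eqref{F} defines a closed $1$-form there. So $F$ is the exponential of a
holomorphic function on the universal cover.
\end{proof}

\begin{remark}
At a simple branch point,
$R_\la\,d\la^2=R_x\,dx^2+\frac38(\la-\la_m)^{-2}d\la^2$. Suppose that all
$r_X=0$ and that each $\cX_m$ contains exactly one branch point $X_m$, which
is simple. Then \eqref{F} becomes
\[
\partial_m\log F=\tfrac1{24}R_x(X_m),
\]
as in \cite{K1}.

For general $r_X$, the two terms of \eqref{F} are those found by
{\sc Gavrylenko} and {\sc Marshakov} \cite{GM}. The first replaces the product
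of powers $(\la_m-\la_n)^{r_{mn}}$, $r_{mn}=\sum_jr_m^{(j)}r_n^{(j)}$, written
in \cite{K1}, and the replacement is necessary. In the example of
Remark~\ref{rem:compare}, $r_{mn}=0$ for $m\ne n$. But there
\[
W=\frac{r\,y(\la_3)\,d\la}{(\la-\la_3)\,y},\qquad y^2=(\la-\la_1)(\la-\la_2),
\]
and this contributes to $F$ the factor
$\bigl[(\la_1-\la_2)/((\la_1-\la_3)(\la_2-\la_3))\bigr]^{r^2}$.
\end{remark}

\end{document}
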